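\documentclass[10pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short construction of a unimodular random graph\\ with maximal upper growth and no growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mester and Tim\'ar proved that for every $d\ge 3$ there is a unimodular random graph with degrees at most $d$, upper growth rate $d-1$ and lower growth rate $1$. We give a short proof, in which the graph is a local limit of finite graphs defined by one deterministic recursion. A variant gives non-hyperfinite examples with upper growth rate $d-1$ and lower growth rate arbitrarily close to $1$.
\end{abstract}

\section*{Introduction}

For a vertex $o$ of a connected graph $G$, write $B_r(o,G)$ for the set of vertices within distance $r$ of $o$. The \emph{upper} and \emph{lower growth rates} of $G$ are the limsup and the liminf of $|B_r(o,G)|^{1/r}$ as $r\to\infty$. If the two agree, then $G$ \emph{has a growth rate}. When all degrees are at most $d$, where $d\ge3$, we have $1\le |B_r(o,G)|\le 3(d-1)^r$, so both rates lie in $[1,d-1]$.

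A random rooted graph $(G,o)$ is \emph{unimodular} if $\mathbb E\sum_x f(G,o,x)=\mathbb E\sum_x f(G,x,o)$ for every nonnegative Borel function $f$ of isomorphism classes of doubly rooted graphs; see \cite{AL}. Answering a question of Kaimanovich, Tim\'ar \cite{T} found a unimodular random tree with no growth rate. Ab\'ert, Fraczyk and Hayes \cite{AFH} proved that a unimodular random tree with degrees at most $d$ does have a growth rate once its upper growth rate exceeds $\sqrt{d-1}$. Mester and Tim\'ar \cite{MT} showed that there is no such threshold for general graphs. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Mester--Tim\'ar]\label{t.main}
For every $d\ge3$ there is a unimodular random graph $(\mathcal U,o)$ with all degrees at most $d$ which almost surely has upper growth rate $d-1$ and lower growth rate $1$.
\end{theorem}

The proof in \cite{MT} has three stages. The first rewires a canopy tree and has degrees up to $d+2$. The second restores the degree bound by deleting edges, and uses a Galton--Watson comparison to retain growth $(1-\epsilon)(d-1)$. The third removes the $\epsilon$ by joining infinitely many such graphs inside a product of two canopy trees.

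We need only the following step, repeated.

\medskip\noindent
{\bf Construction.} Given a finite graph $G_n$, take a $d$-regular graph of much larger girth. Subdivide a maximal set of edges at mutual distance about $n$, and hang a copy of $G_n$ from each new vertex. Add one long path, and call the result $G_{n+1}$.
\medskip

The subdivisions stretch long distances by a factor of only about $1+1/n$, so the upper growth rate suffers no loss. Although the subdivided edges are rare, $G_n$ is so large that its copies contain nearly all vertices of $G_{n+1}$. Section~1 gives the details, and Section~2 passes to the limit.

Producing slow growth by long paths and fast growth by other pieces, on widely separated scales, is the idea of \cite{T}. The use of regular graphs of large girth with sparse attachment points comes from \cite{MT}. Taking a local limit of finite graphs, each made mostly of copies of the previous one, is also a known method; see Ganguly, Lee and Peres \cite[Section 4]{GLP}, and compare Kontogeorgiou and Winter \cite{KW}. No result of these papers is used below.

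Mester and Tim\'ar also state a non-hyperfinite version, with $d\ge6$ and upper growth rate at least $d-4$. Section~3, which is not needed for Theorem~\ref{t.main}, strengthens it.

\begin{theorem}\label{t.nonhyp}
For every $d\ge3$ and $\epsilon>0$ there is a non-hyperfinite unimodular random graph with maximal degree $d$ which almost surely has upper growth rate $d-1$ and lower growth rate at most $1+\epsilon$.
\end{theorem}

Unimodularity will come from the following standard fact \cite{BS,AL}. Every sequence of finite connected graphs with degrees at most $d$ has a subsequence with a \emph{Benjamini--Schramm limit}. This is a connected random rooted graph $(G,o)$ with degrees at most $d$ such that, for each $r$, the rooted $r$-ball around a uniform random vertex converges in distribution to the rooted $r$-ball around $o$. Every such limit is unimodular.

Graphs are simple, paths do not repeat vertices, $|G|$ is the number of vertices of $G$, and $d\ge3$ is fixed. We need regular graphs of large girth, with no bound on their size. Their existence is classical \cite{ES}. For completeness we recall the construction of Biggs (see \cite{B}).

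\begin{lemma}\label{l.girth}
For every $k\ge2$ there is a finite connected $d$-regular graph of girth greater than $k$, with a proper edge colouring by $1,\dots,d$.
\end{lemma}

\begin{proof}
Take a ball of radius $k$ in the $d$-regular tree, with its edges properly coloured by $1,\dots,d$. Let $\sigma_i$ be the involution of this ball that swaps the ends of each of its edges of colour $i$ and fixes its other vertices. A product of $l$ of these involutions, with $1\le l\le k$ and no two consecutive factors equal, moves the centre to distance $l$, so it is not the identity. Hence the Cayley graph of the finite group $\langle\sigma_1,\dots,\sigma_d\rangle$, with edges coloured by the generators, is as required.
\end{proof}

\section{Construction of the finite graphs}

A \emph{tipped graph} is a finite connected graph with degrees at most $d$ and a distinguished vertex of degree $1$, its \emph{tip}. To \emph{plant} it on an edge $xy$ of another graph, delete $xy$ and join both $x$ and $y$ to the tip of a new copy of the tipped graph. Thus the tip subdivides $xy$ and gets degree $3\le d$. No other degree changes.

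We define tipped graphs $G_2,G_3,\dots$, and write $g_n=|G_n|$. Let $G_2$ be any path with at least two vertices, with an endpoint as its tip. Given $G_n$, do the following.

\begin{enumerate}
\item Take a finite connected $d$-regular graph $H_n$ of girth greater than $2ng_n$, and put $h_n=|H_n|$.
\item Take a maximal set $S_n$ of edges of $H_n$ such that no path with at most $n$ edges contains two of them. As $n\ge2$, this set is a matching.
\item Plant a copy of $G_n$ on every edge of $S_n$. On one other edge of $H_n$, plant a path with $h_n$ vertices by one of its endpoints. Call this path the \emph{tail}.
\end{enumerate}
The result is $G_{n+1}$, and its tip is the free end of the tail. We have
\begin{equation}\label{e.size}
g_{n+1}=|S_n|\,g_n+2h_n .
\end{equation}
By the girth condition, the non-backtracking walks of length $ng_n$ from a vertex $x$ of $H_n$ have distinct endpoints. Therefore
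\begin{equation}\label{e.tree}
h_n\ge |B_{ng_n}(x,H_n)|\ge (d-1)^{ng_n}.
\end{equation}

For $m\ge n$, the \emph{copies of $G_n$ in $G_m$} always mean the disjoint copies created by the recursion. Each is a subgraph of $G_m$ in which only the tip can have a neighbour outside the copy. Indeed, planting a graph adds edges to it only at its tip, and the tip of $G_{j+1}$ lies in no copy of $G_j$.

\begin{lemma}\label{l.mass}
There are numbers $p_n>0$ with $p_n\to1$ such that, for all $m\ge n$, the copies of $G_n$ contain at least $p_n|G_m|$ vertices of $G_m$.
\end{lemma}

\begin{proof}
By maximality, every edge of $H_n$ is the last edge of a path with at most $n$ edges whose first edge is in $S_n$. A given edge is the first edge of at most $2\sum_{i=0}^{n-1}(d-1)^i\le 2d^{n-1}\le d^n$ such paths. Hence $h_n\le|E(H_n)|\le d^n|S_n|$. By \eqref{e.size}, the proportion of vertices of $G_{n+1}$ outside the copies of $G_n$ is
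\[
\delta_n:=\frac{2h_n}{|S_n|\,g_n+2h_n}\le\frac{2d^n}{g_n},
\]
and $\delta_n<1$. The sequence $g_n$ is strictly increasing, so $g_n\ge n$, and then \eqref{e.tree} gives $g_{n+1}\ge h_n\ge2^{n^2}$. Thus $\sum_n\delta_n<\infty$. The copies of $G_n$ occupy the proportion $\prod_{j=n}^{m-1}(1-\delta_j)$ of $G_m$, so we can take $p_n=\prod_{j\ge n}(1-\delta_j)$.
\end{proof}

\begin{lemma}\label{l.balls}
If $m>n$ and $v$ lies in a copy of $G_n$ in $G_m$, then
\begin{equation}\label{e.balls}
|B_{h_n}(v,G_m)|\le h_n^2
\qquad\text{and}\qquad
|B_{(n+3)g_n}(v,G_m)|\ge(d-1)^{ng_n}.
\end{equation}
\end{lemma}

\begin{proof}
Identify $G_{n+1}$ with its copy that contains $v$. A path from $v$ that leaves $G_{n+1}$ must first visit all $h_n$ vertices of the tail. So $B_{h_n}(v,G_m)$ lies within $G_{n+1}$. We have $|S_n|\le h_n/2$ because $S_n$ is a matching, and $h_n\ge\max(g_n,4)$ by \eqref{e.tree}. Now \eqref{e.size} gives $g_{n+1}\le h_n^2/2+2h_n\le h_n^2$, which proves the first inequality.

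For the second, let $x\in V(H_n)$ be an end of the edge on which the copy of $G_n$ containing $v$ was planted. The distance from $v$ to $x$ is at most $g_n$. A path of length at most $ng_n$ in $H_n$ splits into at most $g_n$ paths of length at most $n$, so it contains at most $g_n$ edges of $S_n$. Allowing also for the edge that carries the tail, the subdivisions lengthen it by at most $g_n+1$. Hence every vertex of $B_{ng_n}(x,H_n)$ is within distance
\[
g_n+ng_n+(g_n+1)\le(n+3)g_n
\]
of $v$ in $G_m$, and \eqref{e.tree} completes the proof.
\end{proof}

\section{The growth rates of the limit}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $(\mathcal U,o)$ be a Benjamini--Schramm limit of a subsequence of $(G_m)$. It is unimodular and has degrees at most $d$. Let $A_n$ be the event that
\[
|B_{h_n}(o,\mathcal U)|\le h_n^2
\qquad\text{and}\qquad
|B_{(n+3)g_n}(o,\mathcal U)|\ge(d-1)^{ng_n}.
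\]
These conditions depend only on a ball of fixed radius. By Lemmas~\ref{l.mass} and~\ref{l.balls}, a uniform vertex of $G_m$ satisfies them with probability at least $p_n$ for every $m>n$. Hence $\mathbb P(A_n)\ge p_n$, and
\[
\mathbb P(A_n\text{ holds for infinitely many }n)\ge\limsup_{n\to\infty}\mathbb P(A_n)=1 .
\]
Both $g_n$ and $h_n$ tend to infinity. So, almost surely, the lower growth rate is at most $\lim_n h_n^{2/h_n}=1$ and the upper growth rate is at least $\lim_n(d-1)^{n/(n+3)}=d-1$. Both rates lie in $[1,d-1]$, so equality holds in each case.
\end{proof}

\section{A non-hyperfinite variant}

The non-hyperfinite example of \cite{MT} is a Cartesian product with the $3$-regular tree. We use the same idea, but keep only a few of the edges in the second direction.

We rely on a theorem of Schramm \cite[Theorem 1.1]{S}: the Benjamini--Schramm limit of finite graphs $W_m$ of uniformly bounded degree is hyperfinite if and only if for every $\eta>0$ there is a $k$ such that each $W_m$ can be split into components with at most $k$ vertices by deleting at most $\eta|W_m|$ edges.

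\begin{proof}[Proof of Theorem~\ref{t.nonhyp}]
Choose a positive integer $L$ with $2^{1/L}\le1+\epsilon$. Start the recursion with the path $G_2$ on the vertices $0,1,\dots,3L$, with tip $0$. In every copy of $G_2$, give the vertex $iL$ the label $i$, for $i=1,2,3$. The labelled vertices of $G_m$ have degree at most $2$ and mutual distances at least $L$.

By Lemma~\ref{l.girth}, there is a finite connected $3$-regular graph $K_m$ of girth greater than $m$, with edges properly coloured by $1,2,3$. Define $W_m$ on $V(G_m)\times V(K_m)$ as follows. Join $(u,x)$ to $(v,x)$ whenever $uv\in E(G_m)$. Join $(v,x)$ to $(v,y)$, by an edge called a \emph{rung}, whenever $v$ has label $i$ and $xy$ is an edge of colour $i$. Then $W_m$ is connected and has degrees at most $d$. Let $(\mathcal W,o)$ be a Benjamini--Schramm limit of a subsequence of $(W_m)$.

Each vertex meets at most one rung, so a path in $W_m$ has at least $L$ edges between consecutive rungs. A path of length at most $r$ therefore uses at most $1+r/L$ rungs. Projecting to the two factors, we get
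\[
|B_r(v,G_m)|\le|B_r((v,x),W_m)|\le 6\cdot2^{r/L}\,|B_r(v,G_m)| .
\]
Together with Lemmas~\ref{l.mass} and~\ref{l.balls}, this shows that with probability at least $p_n$,
\[
|B_{h_n}(o,\mathcal W)|\le 6\cdot 2^{h_n/L}h_n^2
\qquad\text{and}\qquad
|B_{(n+3)g_n}(o,\mathcal W)|\ge(d-1)^{ng_n}.
\]
As in Section~2, almost surely this holds for infinitely many $n$. So the lower growth rate is at most $2^{1/L}$ and the upper growth rate is $d-1$. The latter also forces the maximal degree to equal $d$.

Finally, let $F_m$ be the subgraph of $W_m$ induced by the pairs $(v,x)$ with $v$ in a copy of $G_2$. By Lemma~\ref{l.mass}, $|F_m|\ge p_2|W_m|$. Each component of $F_m$ arises from $K_m$ by replacing every vertex with a path on $3L+1$ vertices. Hence $F_m$ has girth greater than $m$, and
\[
|E(F_m)|=\frac{3L+3/2}{3L+1}\,|F_m|=|F_m|+\frac{|F_m|}{6L+2}.
\]
Suppose that $m\ge k$ and that deleting some edges splits $W_m$ into components with at most $k$ vertices. What remains of $F_m$ is then a forest, so at least $p_2|W_m|/(6L+2)$ edges were deleted. Since $p_2>0$, Schramm's theorem shows that $(\mathcal W,o)$ is not hyperfinite.
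\end{proof}

\begin{thebibliography}{AFH}

\bibitem[AFH]{AFH} M. Ab\'ert, M. Fraczyk and B. Hayes, Growth dichotomy for unimodular random rooted trees, \emph{Ann. Probab.} {\bf 53} (2025), 1627--1644.

\bibitem[AL]{AL} D. Aldous and R. Lyons, Processes on unimodular random networks, \emph{Electron. J. Probab.} {\bf 12} (2007), 1454--1508.

\bibitem[BS]{BS} I. Benjamini and O. Schramm, Recurrence of distributional limits of finite planar graphs, \emph{Electron. J. Probab.} {\bf 6} (2001), no.~23, 13 pp.

\bibitem[B]{B} N. L. Biggs, Girth and residual finiteness, \emph{Combinatorica} {\bf 8} (1988), 307--312.

\bibitem[ES]{ES} P. Erd\H{o}s and H. Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} {\bf 12} (1963), 251--257.

\bibitem[GLP]{GLP} S. Ganguly, J. R. Lee and Y. Peres, Diffusive estimates for random walks on stationary random graphs of polynomial growth, arXiv:1609.04040.

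\bibitem[KW]{KW} G. Kontogeorgiou and M. Winter, (Random) trees of intermediate uniform growth, arXiv:2212.01883.

\bibitem[MT]{MT} P. Mester and \'A. Tim\'ar, A unimodular random graph with large upper growth and no growth, arXiv:2411.18465.

\bibitem[S]{S} O. Schramm, Hyperfinite graph limits, \emph{Electron. Res. Announc. Math. Sci.} {\bf 15} (2008), 17--23; arXiv:0711.3808.

\bibitem[T]{T} \'A. Tim\'ar, A stationary random graph of no growth rate, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 50} (2014), 1161--1164.

\end{thebibliography}

\end{document}
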